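\documentclass[]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[all]{xy}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\X}{{\mathscr X}}
\newcommand{\cl}{\text{\rm cl}}
\newcommand{\CH}{\text{\rm CH}}
\newcommand{\MHS}{\text{\rm MHS}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ord}{ord}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\bs}{\setminus}

\newtheorem{thm}[equation]{Theorem}
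\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{ass}[equation]{Assumptions}
\numberwithin{equation}{section}

\begin{document}

\title[The relative Beilinson-Hodge conjecture]{The relative Beilinson-Hodge conjecture: arbitrary bases and counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Jeu, Lewis and Patel conjectured that the Betti cycle class map $\cl_{r,m}$ is surjective on the generic fibre of every smooth proper family over an algebraically closed field $k\subseteq\C$. Assuming three conjectures on algebraic cycles, they proved this for $m=1$ and product families over two special kinds of base. We prove it, under the same assumptions, for isotrivial families over an arbitrary base. We then show unconditionally that the conjecture is false for general families: if $k\neq\ol{\Q}$, it fails for all $r>m\geq1$ and all $r=m\geq3$. We also construct a smooth fourfold on which $\cl_{2,2}$ is not surjective, which disproves the Beilinson-Hodge conjecture in the form given by Asakura and Saito.
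\end{abstract}

\maketitle

\section{Introduction}\label{S1}

This paper concerns the following conjecture of de Jeu, Lewis and Patel \cite[Conjecture~1.1]{dJLP}, which grew out of a question of Kang and Lewis \cite{KL}.

\begin{conj}\label{MC}
Fix an algebraically closed field $k\subseteq\C$ and integers $r,m\geq0$. If $\rho:\X\to\Ss$ is a smooth proper morphism of smooth quasi-projective $k$-varieties and $\eta$ is the generic point of $\Ss$, then the cycle class map
\[
\cl^\eta_{r,m}:\CH^r(\X_\eta,m)\otimes\Q\to\hom_{\MHS}\big(\Q(0),H^{2r-m}(\X_\eta,\Q(r))\big)
\]
is onto.
\end{conj}

The cohomology of $\X_\eta$ means the direct limit of the Betti cohomology of $\rho^{-1}(V)$ over the non-empty open $V\subset\Ss$. The case $\X=\Ss$, $k=\C$ is statement (S3) of \cite{dJL}. We call it the \emph{absolute conjecture}. For $m=0$ it is equivalent to the Hodge conjecture.

The main results of \cite{dJLP} deal with $m=1$ and products $S\times X$, where $X$ is smooth and projective. Theorems~6.7 and~6.11 there assume the Hodge conjecture, the Bloch-Beilinson conjecture over $\ol\Q$, and the equality of the Abel-Jacobi kernel with the second step of the Bloch-Beilinson filtration. They establish Conjecture~\ref{MC} when a compactification $\ol S$ has only algebraic cohomology outside the middle degree, or is a product of curves. Theorem~4.4 there is unconditional. It gives the surjectivity of $\cl_{2,1}$ on $S\times X$ itself when $S$ is a product of two affine curves satisfying a rigidity condition. We prove the following.

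\medskip
\noindent
1. \emph{The restrictions on the base can be dropped.} Under the same assumptions, Conjecture~\ref{MC} holds over $\C$ for $m=1$, all $r$, and every isotrivial family over every base (Theorem~\ref{MT1}).

\medskip
\noindent
2. \emph{The rigidity condition can be dropped.} Unconditionally, $\cl_{2,1}$ is surjective on $S\times X$ when $S$ is a product of any number of affine curves or a semiabelian variety. For general $r$, one case of the Hodge conjecture suffices (Theorem~\ref{MT0}).

\medskip
\noindent
3. \emph{The restriction on the family cannot be dropped.} For every $k\neq\ol\Q$, Conjecture~\ref{MC} is false for all $r>m\geq1$ and all $r=m\geq3$ (Theorem~\ref{MT5}). This is unconditional. For instance, for the generic curve of large degree on a quartic surface $W$, the cokernel of $\cl^\eta_{2,1}$ is the whole rational Chow group of zero-cycles of degree zero on $W$ (Theorem~\ref{MT2}). Over $\C$, every remaining pair $(r,m)$ follows from the absolute conjecture (Corollary~\ref{final}).

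\medskip
\noindent
4. \emph{The case $r=m$ fails on open varieties.} Asakura and Saito \cite[Conjecture~0.1]{AS} formulated Beilinson's Hodge conjecture as the surjectivity of $\cl_{m,m}$ on every smooth complex variety. We disprove this for all $m\geq2$ (Theorem~\ref{MT3}). The example for $m=2$ is the starting point for the case $r=m\geq3$ above.

\medskip
None of our examples contradicts the absolute conjecture. The restriction $k\neq\ol\Q$ is expected to be necessary, since over $\ol\Q$ surjectivity follows from the Hodge conjecture and the conjectured injectivity of the cycle maps to Deligne cohomology \cite{Sa}. The principal statements are Theorems~\ref{MT1}, \ref{MT3} and~\ref{MT5}.

\section{Notation}\label{NT}

\noindent
$\bullet_0$ The field $k\subseteq\C$ is algebraically closed. We take $k=\C$ in \S\ref{S4}, \S\ref{S5} and \S\ref{S61}. The cohomology of a $k$-variety is that of its complex points, with rational coefficients unless stated otherwise. For a mixed Hodge structure (MHS) $H$, write $\Gamma H=\hom_{\MHS}(\Q(0),H)$ and $J(H)=\Ext^1_{\MHS}(\Q(0),H)$.

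\medskip
\noindent
$\bullet_1$ \emph{From now on, Chow groups, higher Chow groups and Milnor $K$-groups are tensored with $\Q$.} Extension of the ground field is then injective on higher Chow groups, by transfer and specialization. The maps $\cl_{r,m}$ are compatible with products, pullback, proper pushforward and the localization sequences of \cite{Bl}. A unit $u$ on a smooth variety $T$ has a class $\{u\}\in\CH^1(T,1)$.

\medskip
\noindent
$\bullet_2$ For $Y\subset T$ closed, $\CH^r_Y(T)$ is the Chow group of $Y$ in dimension $\dim T-r$. For $T$ smooth and projective, $\CH^r_{AJ}(T)$ is the kernel of the Abel-Jacobi map $AJ:\CH^r_{\hom}(T)\to J(H^{2r-1}(T,\Q(r)))$.

\medskip
\noindent
$\bullet_3$ Let $T$ be smooth and connected. An element of $\Gamma H^m(T,\Q(m))$ lies in $F^mH^m(T,\C)$, so it is a logarithmic $m$-form, and we identify it with that form. An element $\alpha\in\CH^m(T,m)$ restricts to $K^M_m(k(T))$, and $\cl_{m,m}(\alpha)$ is the form $d\log\alpha$. For $\gamma\in K^M_m(k(T))$, the residue of $d\log\gamma$ along a prime divisor $D$ is $\pm d\log\partial_D\gamma$, where $\partial_D$ is the tame symbol. For $m=2$ our convention is
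\[
\partial_D\{f,g\}=\pm\big(f^{\ord_Dg}/g^{\ord_Df}\big)\big|_D.
\]
An element $\gamma\in K_2(k(T))$ comes from $\CH^2(T,2)$ if and only if all $\partial_D\gamma$ are trivial. A cycle $\sum(D,f_D)$ vanishes in $\CH^2(T,1)$ if and only if it equals $\sum(D,\partial_D\gamma)$ for some $\gamma$. In particular,
\begin{equation}\label{const}
d\log\gamma=0\ \Longrightarrow\ \partial_D\gamma\in k^\times\otimes\Q\text{ for all }D,\ \text{ and }\ \sum_D\{\partial_D\gamma\}\cdot[D]=0.
\end{equation}

\medskip
\noindent
$\bullet_4$ Deligne-Beilinson cohomology \cite{EV,Ja0} sits in an exact sequence
\[
0\to H^{m-1}(T,\C/\Q(m))\to H^m_\DD(T,\Q(m))\to\Gamma H^m(T,\Q(m))\to0,
\]
and $H^1_\DD(T,\Q(1))=\OO(T_\C)^\times\otimes\Q$. For a smooth divisor $G\subset T$ there is an exact sequence
\[
H^m_\DD(T,\Q(m))\to H^m_\DD(T\bs G,\Q(m))\to H^{m-1}_\DD(G,\Q(m-1)).
\]
The second map is the residue. It is compatible with the topological residue and is linear, up to sign, over the Deligne-Beilinson cohomology of $T$.

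\section{What is known}\label{SN}

Let $\ol\X$ be smooth and projective, $\Y\subset\ol\X$ a divisor, and $\X=\ol\X\bs\Y$. Localization gives a commutative diagram with exact rows (see \cite[\S3]{dJLP}):
\begin{equation}\label{diag}
\begin{split}
\xymatrix@C=14pt{
\CH^r(\X,1)\ar[r]\ar[d]^{\cl_{r,1}}&\CH^r_\Y(\ol\X)^\circ\ar[r]^{\alpha_\Y}\ar[d]^{\beta_\Y}&\CH^r_{\hom}(\ol\X)\ar[d]\\
\Gamma H^{2r-1}(\X,\Q(r))\,\ar@{^(->}[r]^-{\partial}&\Gamma H^{2r}_\Y(\ol\X,\Q(r))^\circ\ar[r]&
J\Big(\frac{H^{2r-1}(\ol\X,\Q(r))}{H^{2r-1}_\Y(\ol\X,\Q(r))}\Big).
}
\end{split}
\end{equation}
A superscript $\circ$ denotes the kernel of the map to $H^{2r}(\ol\X,\Q(r))$, and the right vertical arrow is induced by $AJ$.

Now let $\ol\rho:\ol\X\to\ol\Ss$ be a flat surjection of smooth projective complex varieties, and let $\Y$ run through the preimages of the divisors of $\ol\Ss$. Put
\[
\K=\bigcup_\Y\alpha_\Y\big(\CH^r_\Y(\ol\X)^\circ\big),\qquad N^1=\bigcup_\Y\alpha_\Y(\ker\beta_\Y).
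\]

\begin{prop}[{\cite{KL}; see \cite[Proposition~3.6]{dJLP}}]\label{KeyP}
If the Hodge conjecture holds, then
\[
\coker\cl^\eta_{r,1}\simeq\frac{N^1+\big(\K\cap\CH^r_{AJ}(\ol\X)\big)}{N^1}.
\]
\end{prop}

The known counterexamples concern a fixed open variety. Jannsen \cite[9.11]{Ja1} used Mumford's theorem to show that $\cl_{2,1}$ need not be surjective on a surface with finitely many points removed. De Jeu and Lewis \cite[\S5]{dJL} extended this to all $r>m\geq1$, and left $r=m$ open. The passage to a generic point in Conjecture~\ref{MC} was meant to remove such examples. In \S\ref{S62} we show that Jannsen's obstruction survives on the generic fibre of a suitable proper family.

For $r=m$, surjectivity is classical when $m=1$. It was proved by Arapura and Kumar for semiabelian varieties and products of curves \cite{AK1}, and by Chatzistamatiou for $m=2$ and rational varieties \cite{Ch}. We know of no earlier counterexample to Conjecture~\ref{MC} or to the case $r=m$.

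\section{The split case without rigidity}\label{S4}

In this section we do not pass to the generic point of the base.

\begin{thm}\label{MT0}
Let $X$ be smooth and projective. Let $S$ be either an extension of an abelian variety $A$ by a torus, or a product of smooth affine curves $C_i$, in which case put $A=\prod_i\Pic^0(\ol C_i)$. If the Hodge conjecture holds for $A\times X$ in codimension $r-1$, then
\[
\cl_{r,1}:\CH^r(S\times X,1)\to\Gamma H^{2r-1}(S\times X,\Q(r))
\]
is surjective. In particular, it is always surjective for $r=2$.
\end{thm}

We first recall a theorem of O'Sullivan \cite{OS}. On an abelian variety, every cycle class modulo numerical equivalence has a unique \emph{symmetrically distinguished} lift to the Chow group. These lifts are stable under linear combinations, products, and pullback and pushforward along homomorphisms. Hence they are stable under composition of correspondences. A symmetric divisor class is symmetrically distinguished, because it is the only symmetric lift of its numerical class.

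The next lemma combines this with a device from Kummer theory (cf.\ \cite{Ri}): one replaces a point of an abelian variety by the algebraic subgroup it generates.

\begin{lemma}\label{ablemma}
Let $L_1,\dots,L_t\in\Pic^0(A)$ and $Z_1,\dots,Z_t\in\CH^{r-1}(A\times X)$ satisfy $AJ(\sum L_i\cdot Z_i)=0$. Then there are cycles $Z_i'$ homologous to $Z_i$ with $\sum L_i\cdot Z'_i=0$ in $\CH^r(A\times X)$.
\end{lemma}

\begin{proof}
After scaling, we may assume that the $Z_i$ are integral, and that the multiples of $b=(L_1,\dots,L_t)$ are Zariski dense in an abelian subvariety $B\subset\Pic^0(A)^t$. Let $\mathcal P_i\in\CH^1(B\times A)$ be the pullback of the Poincar\'e class along the $i$-th projection. For $Z=(Z_i)$ put
\[
\mu(Z)=\sum_i\mathcal P_i\cdot Z_i\in\CH^r(B\times A\times X),
\]
with the evident pullbacks.

We claim that $\mu(Z)$ is homologically trivial. The map $y\mapsto AJ(\mu(Z)_y)$ is a homomorphism of complex tori from $B$ to the Griffiths Jacobian of $A\times X$. Its kernel is an algebraic subgroup containing a non-zero multiple of $b$, so it is all of $B$. The induced map $H_1(B)\to H^{2r-1}(A\times X)$ therefore vanishes. This map is the K\"unneth component of $[\mu(Z)]$ in $H^1(B)\otimes H^{2r-1}(A\times X)$. There is no other component, since $[\mathcal P_i]\in H^1(B)\otimes H^1(A)$. This proves the claim.

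The operator $\mu$ is obtained by tensoring the identity of $X$ with a morphism of Chow motives $\mu:h(A)^{\oplus t}\to h(B\times A)(1)$. The $i$-th entry of this morphism is the pushforward of the symmetric class $\mathcal P_i$ along $(y,a)\mapsto(a,y,a)$, so it is symmetrically distinguished. Numerical motives form a semisimple abelian category \cite{Ja3}. Thus there is a morphism $\mu'$ in the opposite direction with $\mu\mu'\mu=\mu$ modulo numerical equivalence. Choose its entries symmetrically distinguished. By uniqueness of lifts, $\mu\mu'\mu=\mu$ then holds for Chow motives.

Put $Z'=Z-\mu'\mu(Z)$. By the claim, $Z'$ is homologous to $Z$. Moreover $\mu(Z')=0$, and restricting this to $\{b\}\times A\times X$ gives $\sum L_i\cdot Z_i'=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT0}]
Let $C_i\to G_i$ be the map to the generalized Jacobian. It is an isomorphism on $H^0$ and $H^1$, and $C_i$ has no other cohomology. By the K\"unneth formula, $H^*(\prod G_i\times X)\to H^*(\prod C_i\times X)$ is a split surjection of MHS. So it suffices to treat a semiabelian $S$.

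As a variety, $S$ is the fibre product over $A$ of the $\G_m$-bundles of some $L_1,\dots,L_t\in\Pic^0(A)$. Let $\pi:\ol S\to A$ be the fibre product of the $\PP(\OO\oplus L_i)$. The boundary $D=\ol S\bs S$ has components $D_i^0,D_i^\infty$ with $D_i^0-D_i^\infty\sim\pi^*L_i$. Choose $e_i\in H^1(S,\Q(1))$ with $\partial e_i=[D_i^0]-[D_i^\infty]$. Since $H^*(S)=\bigwedge H^1(S)$, we have
\[
W_{2r-1}H^{2r-1}(S\times X)=H^{2r-1}(A\times X),
\]
and $Gr^W_{2r}$ is the direct sum of the spaces $e_i\cup H^{2r-2}(A\times X)$.

A class $\xi\in\Gamma H^{2r-1}(S\times X,\Q(r))$ can therefore be written as $\pi^*\xi_0+\sum e_i\cup\pi^*z_i$, with Hodge classes $z_i\in H^{2r-2}(A\times X,\Q(r-1))$. By hypothesis $z_i=[Z_i]$ for cycles $Z_i$. In \eqref{diag}, with $\Y=D\times X$, the cycle
\[
\gamma=\sum_i(D_i^0-D_i^\infty)\cdot\pi^*Z_i
\]
satisfies $\beta_\Y(\gamma)=\partial\xi$ and $\alpha_\Y(\gamma)=\pi^*\sum L_i\cdot Z_i$. The lower right group of \eqref{diag} is $J(H^{2r-1}(A\times X,\Q(r)))$, so $AJ(\sum L_i\cdot Z_i)=0$. By Lemma~\ref{ablemma} we may choose the $Z_i$ so that $\alpha_\Y(\gamma)=0$. Then $\gamma$ lifts to $\CH^r(S\times X,1)$, and the lift has class $\xi$ because $\partial$ is injective.
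\end{proof}

\begin{rmk}
The closest earlier statement, apart from \cite[Theorem~4.4]{dJLP}, is due to Arapura and Kumar \cite[\S3]{AK2}. It concerns the case where $X$ is a point, for all $(r,m)$, and is based on writing Hodge classes in terms of units and classes on a compactification. We do not use such an expression, as it need not exist: a non-torsion extension $S$ of an elliptic curve by $\G_m$ has only constant units, yet $H^3(S)=\bigwedge^3H^1(S)=\Q(-2)$.
\end{rmk}

\section{Generalities}\label{S5}

\emph{The following assumptions are in force only in this section and in Theorem~\ref{MT1}.}

\begin{ass}\label{ASS}
(i) The Hodge conjecture.

\smallskip
(ii) For smooth projective $Z$, the group $\CH^r(Z)$ has a descending filtration $F^\nu$, preserved by correspondences, with $F^{r+1}=0$. A self-correspondence of degree zero that annihilates $H^{2r-\nu}(Z)$ also annihilates $Gr^\nu_F\CH^r(Z)$.

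\smallskip
(iii) $\CH^r_{AJ}(Z)=F^2\CH^r(Z)$.
\end{ass}

These follow from the hypotheses of \cite[Theorems~6.7 and~6.11]{dJLP}. Indeed, (i) and the injectivity of $AJ$ over $\ol\Q$ yield a Bloch-Beilinson filtration, which satisfies (ii) (see \cite{Le}, \cite[\S5]{dJLP}), and (iii) is \cite[Conjecture~5.2]{dJLP}.

Fix $r$ and a smooth projective $X$. We shall let the base vary. For $T$ smooth, projective and equidimensional, write $N^1(T)\subset\K(T)\subset\CH^r(T\times X)$ for the groups attached in \S\ref{SN} to the projection $T\times X\to T$. For a divisor $D\subset T$, possibly empty, we have
\begin{equation}\label{kun}
H^{2r}_{D\times X}(T\times X)=\bigoplus_{\ell\geq1}H^{\ell+1}_D(T)\otimes H^{2r-\ell-1}(X).
\end{equation}
Let $\K_\ell(T)$ consist of the images, for all $D$, of those $\gamma\in\CH^r_{D\times X}(T\times X)^\circ$ whose class lies in the $\ell$-th summand. It is a subgroup, and $N^1(T)\subset\K_\ell(T)\subset\K(T)$. Using (i), choose self-correspondences $\pi_j$ of $X$ that induce the projections of $H^*(X)$ onto $H^j(X)$. Put $P_\ell=(\Delta_T\otimes\pi_{2r-\ell-1})_*$.

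\begin{lemma}\label{funct}
{\rm (a)} $\K(T)=\sum_\ell\K_\ell(T)$, and $P_\ell z-z\in N^1(T)$ for $z\in\K_\ell(T)$.

{\rm (b)} If $\ell>\dim T$, then $\K_\ell(T)=N^1(T)$.

{\rm (c)} For $\Theta\in\CH^{\dim T}(T\times T')$, the operator $(\Theta\otimes\Delta_X)_*$ maps $N^1(T)$ to $N^1(T')$ and $\K_\ell(T)$ to $\K_\ell(T')$.
\end{lemma}

\begin{proof}
We use the compatibility of refined intersection products with cycle classes with support \cite[\S19.2]{F}.

(a) The operator $P_\ell$ acts on $\CH^r_{D\times X}(T\times X)^\circ$ and induces the $\ell$-th projection in \eqref{kun}. So $\gamma-\sum_\ell P_\ell\gamma$ has class zero in \eqref{kun}. The same holds for $\gamma-P_\ell\gamma$ if the class of $\gamma$ lies in the $\ell$-th summand.

(b) Enlarge $D$ so that $T\bs D$ is affine. Then $H^\ell(T\bs D)=0$, so $H^{\ell+1}_D(T)\to H^{\ell+1}(T)$ is injective. A class in the $\ell$-th summand that vanishes on $T\times X$ is therefore zero.

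(c) Let $\gamma\in\CH^r_{D\times X}(T\times X)^\circ$. By the moving lemma we may assume that $\Theta$ meets $D\times T'$ properly. Then $|\Theta|\cap(D\times T')$ has dimension less than $\dim T'$, so its image in $T'$ lies in a divisor $D'$. Intersecting with $\Theta$ and pushing forward gives a degree-preserving map $\theta:H^*_D(T)\to H^*_{D'}(T')$. It also gives a cycle in $\CH^r_{D'\times X}(T'\times X)^\circ$ that represents $(\Theta\otimes\Delta_X)_*\gamma$ and has class $(\theta\otimes1)[\gamma]$. Both assertions follow.
\end{proof}

\section{Main results}\label{SMR}

\subsection{Base an arbitrary variety}\label{S61}

Call $\rho:\X\to\Ss$ \emph{isotrivial} if it becomes a product after a dominant, generically finite base change.

\begin{thm}\label{MT1}
Under Assumptions~\ref{ASS}, the map
\[
\cl^\eta_{r,1}:\CH^r(\X_\eta,1)\to\Gamma H^{2r-1}(\X_\eta,\Q(r))
\]
is surjective for all $r\geq1$ and every isotrivial $\rho:\X\to\Ss$ as in Conjecture~\ref{MC}. In particular, it is surjective for $\X=\ol S\times X\to\ol S$, with $\ol S$ and $X$ arbitrary smooth projective varieties.
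\end{thm}

The proofs in \cite{dJLP} require explicit Chow-K\"unneth projectors for $\ol S$. We use instead an algebraic left inverse to the weak Lefschetz map, a standard tool in the study of filtrations on Chow groups (cf.\ \cite{Ja2,Le}). The point is that the degrees in which it is a left inverse are exactly those that can contribute to $F^2$.

\begin{proof}
Consider first $\ol S\times X$. By Proposition~\ref{KeyP}, we must show that every $z\in\K(\ol S)\cap\CH^r_{AJ}(\ol S\times X)$ lies in $N^1(\ol S)$. The cycles $P_\ell z$ are Abel-Jacobi trivial. By the proof of Lemma~\ref{funct}(a), they lie in $\K_\ell(\ol S)$ and add up to $z$ modulo $N^1(\ol S)$. So we may assume $z\in\K_\ell(\ol S)$, and by Lemma~\ref{funct}(b) we may assume $1\leq\ell\leq\dim\ol S$.

Let $i:T\hookrightarrow\ol S$ be a smooth complete intersection of very ample divisors, of dimension $\ell-1$. Then $i^*:H^j(\ol S)\to H^j(T)$ is injective for $j\leq\ell-1$. By the semisimplicity of polarizable Hodge structures and the Hodge conjecture, there is $\Lambda\in\CH^{\ell-1}(T\times\ol S)$ such that $\Theta=\Lambda\circ i^*$ acts as the identity on $H^j(\ol S)$ for all $j\leq\ell-1$. By Lemma~\ref{funct}(b) and (c), the action of $\Theta\otimes\Delta_X$ on $\K_\ell(\ol S)$ factors as
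\[
\K_\ell(\ol S)\longrightarrow\K_\ell(T)=N^1(T)\longrightarrow N^1(\ol S).
\]
Together with Lemma~\ref{funct}(a), this shows that
\[
\Phi=(\Delta_{\ol S}-\Theta)\otimes\pi_{2r-\ell-1}
\]
preserves $\K_\ell(\ol S)$ and $N^1(\ol S)$, and induces the identity on their quotient.

On the other hand, $\Phi$ annihilates $H^j(\ol S)\otimes H^{j'}(X)$ unless $j'=2r-\ell-1$ and $j\geq\ell$. It therefore annihilates $H^{2r-\nu}(\ol S\times X)$ for all $\nu\geq2$. By Assumptions~\ref{ASS}(ii) and (iii), we get $\Phi_*^{\,r}z=0$. Since $\Phi_*^{\,r}z\equiv z$ modulo $N^1(\ol S)$, it follows that $z\in N^1(\ol S)$.

If $\rho$ is isotrivial, then after shrinking $\Ss$ there is a finite \'etale cover $S'\to\Ss$ with $\X\times_\Ss S'\simeq S'\times X$. Let $g:S'\times X\to\X$ be the projection and $\xi$ a Hodge class. Over the generic point $g^*\xi=\cl^\eta_{r,1}(\alpha)$ for some $\alpha$, so $\xi=\cl^\eta_{r,1}(g_*\alpha)/\deg g$.
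\end{proof}

\begin{cor}
Assume the Hodge conjecture and the injectivity of $AJ$ over $\ol\Q$. For $m=1$ and all $r$, the absolute conjecture is then equivalent to Conjecture~\ref{MC} for all isotrivial families over $\C$.
\end{cor}

\begin{proof}
By \cite[Theorem~1.1]{Le}, the absolute conjecture for $m=1$ implies Assumption~\ref{ASS}(iii), so Theorem~\ref{MT1} applies. For the converse, take $X$ to be a point.
\end{proof}

\subsection{Curves on a quartic surface}\label{S62}

From here on no conjecture is assumed unless it is stated, and $k\subseteq\C$ is any algebraically closed field.

Let $W\subset\PP^3$ be a smooth quartic over $k$. Fix $d\geq2$ with $H^1(W,\Omega^1_W(1-d))=0$, which holds for all large $d$ by Serre duality and Serre vanishing. Let $\ol\Ss=|\OO_W(d)|$, and let $\ol\X\subset W\times\ol\Ss$ be the universal curve. The projection $\ol\rho:\ol\X\to\ol\Ss$ is flat, and it is smooth outside the discriminant $\Sigma\subset\ol\Ss$. The projection $p:\ol\X\to W$ is a projective bundle.

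\begin{thm}\label{MT2}
For this family, $\coker\cl^\eta_{2,1}\simeq\CH^2_{\hom}(W)$. This group is non-zero if $W$ is defined over $\ol\Q$ and $k\neq\ol\Q$.
\end{thm}

We need three lemmas. The first holds for any divisor in a smooth projective variety.

\begin{lemma}\label{divlemma}
Let $\Y\subset\ol\X$ be a reduced divisor and $\varphi:\wt\Y\to\Y$ a resolution. The class map $\CH^2_\Y(\ol\X)\to\Gamma H^4_\Y(\ol\X,\Q(2))$ is surjective, with kernel $\varphi_*\CH^1_{\hom}(\wt\Y)$.
\end{lemma}

\begin{proof}
Let $n=\dim\Y$. Up to twist, $H^4_\Y(\ol\X)=H_{2n-2}(\Y)$, and the lowest weight part of this group is the image of $H_{2n-2}(\wt\Y)$. Surjectivity follows from semisimplicity and the Lefschetz $(1,1)$ theorem, since the N\'eron-Severi group is the same over $k$ and over $\C$.

Write an element of the kernel as $\varphi_*\gamma$ with $\gamma\in\CH^1(\wt\Y)$. Let $Z\subset\Y$ be a nowhere dense closed set outside which $\varphi$ is an isomorphism, and let $\wt Z=\varphi^{-1}(Z)$. The sequence
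\[
H_{2n-2}(\wt Z)\to H_{2n-2}(Z)\oplus H_{2n-2}(\wt\Y)\to H_{2n-2}(\Y)
\]
is exact, and $H_{2n-2}(\wt Z)$ and $H_{2n-2}(Z)$ have the $(n-1)$-dimensional components as bases. So there is a $\Q$-divisor $\epsilon$ supported on $\wt Z$, homologous to $\gamma$, with $\varphi_*\epsilon=0$ as a cycle. Thus $\varphi_*\gamma=\varphi_*(\gamma-\epsilon)$ lies in $\varphi_*\CH^1_{\hom}(\wt\Y)$. The reverse inclusion is clear.
\end{proof}

The second lemma says that the Jacobians of our curves acquire no fixed part along any divisor other than $\Sigma$. Its proof is an infinitesimal computation in the tradition of Griffiths, Green and Nori (cf.\ \cite{No}).

\begin{lemma}\label{nofixed}
Let $D\subset\ol\Ss$ be a prime divisor, $s\notin\Sigma$ a smooth point of $D$, and $C=\ol\rho^{-1}(s)$. Every $1$-form on $Y=\ol\rho^{-1}(D)$ that is regular along $C$ restricts to zero in $H^0(C,K_C)$.
\end{lemma}

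\begin{proof}
Put $R_j=H^0(C,\OO_C(j))$. As $C$ is a complete intersection, the ring $\bigoplus R_j$ is generated by $R_1$, and $K_C=\OO_C(d)$. Also $T_s\ol\Ss=R_d$. The conormal sequence
\[
0\to\OO_C(-d)\to\Omega^1_W|_C\to K_C\to0
\]
has coboundary maps
\[
\delta:H^0(K_C(j))\to H^1(\OO_C(j-d))=R_{2d-j}^\vee,
\]
which commute with multiplication by $\bigoplus R_j$. The Euler sequence and the conormal sequence of $W$ give $H^0(\Omega_W^1(1))=0$. By the choice of $d$, it follows that $H^0(\Omega^1_W(1)|_C)=0$. Thus $\delta$ is injective for $j=1$.

Let $\omega\in H^0(K_C)$ be the restriction of a form on $Y$, and put $e=\delta(\omega)\in R_{2d}^\vee$. Up to sign, the extension
\[
0\to(T_sD)^\vee\otimes\OO_C\to\Omega^1_Y|_C\to K_C\to0
\]
is the pushout of the conormal sequence along the dual of the evaluation map $T_sD\otimes\OO_C\to\OO_C(d)$. Since $\omega$ lifts to $\Omega^1_Y|_C$, we get $ve=0$ in $H^1(\OO_C)$ for every $v$ in the hyperplane $T_sD\subset R_d$. So the symmetric form $e(vv')$ on $R_d$ has rank at most one, and we can write $e(vv')=\chi(v)\chi(v')$ with $\chi\in R_d^\vee$.

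We claim that $\chi(lR_{d-1})=0$ for some non-zero $l\in R_1$. This is clear if $\chi=0$. Otherwise, choose $l_0\in R_1$ and $u_0\in R_{d-1}$ with $\chi(l_0u_0)\neq0$, and then $l\neq0$ with $\chi(lu_0)=0$. For all $u\in R_{d-1}$ we have
\[
\chi(lu)\chi(l_0u_0)=e(lul_0u_0)=\chi(lu_0)\chi(l_0u)=0,
\]
which proves the claim. Since $R_{2d-1}=R_{d-1}R_d$, we obtain $\delta(l\omega)=le=0$. Hence $l\omega=0$, and $\omega=0$.
\end{proof}

We shall use the following standard fact twice. Let $Y\to B$ be a surjection of smooth connected projective varieties, and let $Y_b$ be a connected fibre along which it is smooth. Then
\begin{equation}\label{pic}
0\to\Pic^0(B)\to\Pic^0(Y)\to\Pic^0(Y_b)
\end{equation}
is exact up to isogeny. To see this, take the weight one part of the Leray sequence for $H^1$ over the smooth locus.

\begin{lemma}\label{vanish}
Let $D\subset\ol\Ss$ be a prime divisor, and $\wt Y$ a resolution of $Y=\ol\rho^{-1}(D)_{\rm red}$. The pushforward $\CH^1_{\hom}(\wt Y)\to\CH^2(\ol\X)$ is zero.
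\end{lemma}

\begin{proof}
Consider the triples $(w,w',C)$ with $w\neq w'$, where $C\in\ol\Ss$ is singular at $w$ and passes through $w'$. As $d\geq2$, they form a projective bundle over the complement of the diagonal in $W\times W$. This bundle dominates $\ol\rho^{-1}(\Sigma)$ through $(w,w',C)\mapsto(w',C)$. In particular $\Sigma$ and its preimage are irreducible. If $D\subset\Sigma$, then $D=\Sigma$, and $\wt Y$ has no non-zero holomorphic $1$-form because $W\times W$ has none. In that case $\CH^1_{\hom}(\wt Y)=0$.

Suppose $D\not\subset\Sigma$. Let $\wt D$ be a resolution of $D$, with induced map $j:\wt D\to\ol\Ss$. By flatness, $\ol\X\times_{\ol\Ss}\wt D$ is integral. As $\Pic^0$ is a birational invariant, we may take $\wt Y$ to be a resolution of this fibre product. By Lemma~\ref{nofixed} and \eqref{pic}, every element of $\CH^1_{\hom}(\wt Y)$ is the pullback of some $\vartheta\in\CH^1_{\hom}(\wt D)$. By flat base change, its image in $\CH^2(\ol\X)$ is $\ol\rho^*j_*\vartheta$. But $j_*\vartheta$ is a homologically trivial cycle on a projective space, so it vanishes.
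\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT2}]
The projective bundle formula gives $H^3(\ol\X)=0$ and $p^*:\CH^2_{\hom}(W)\simeq\CH^2_{\hom}(\ol\X)$. Consider \eqref{diag} for $r=2$, with $\Y$ the preimage of a divisor containing $\Sigma$. The map $\partial$ is an isomorphism. By Lemmas~\ref{divlemma} and~\ref{vanish}, $\beta_\Y$ is surjective and $\alpha_\Y(\ker\beta_\Y)=0$. Therefore $\alpha_\Y\beta_\Y^{-1}\partial$ is well defined, and it identifies $\coker\cl_{2,1}$ with the image of $\alpha_\Y$.

These identifications are compatible with enlarging $\Y$. For $w\in W(k)$, the cycle $p^{-1}(w)$ lies over the hyperplane of curves through $w$. So the images of the $\alpha_\Y$ exhaust $p^*\CH^2_{\hom}(W)$, and the first assertion follows by passing to the limit.

By \cite[Theorem~2]{GGP}, a smooth projective surface over $\ol\Q$ with $p_g>0$ has non-zero rational Albanese kernel over the algebraic closure of $\Q(t)$. Every $k\neq\ol\Q$ contains such a field, which gives the second assertion.
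\end{proof}

\subsection{The complement of two quadric bundles}\label{S63}

Assume $k\neq\ol\Q$, and fix a transcendental $c\in k$. Let $E$ be an elliptic curve over $\ol\Q$ with origin $o$, and let $L\in\Pic^0(E)(\ol\Q)$ have infinite order. The role of Mumford's zero-cycles will now be played by the following familiar kind of element, which the regulator does not detect.

\begin{lemma}\label{cL}
For every field $F\supseteq\ol\Q(c)$, the element $\{c\}\cdot L\in\CH^2(E_F,1)$ is non-zero.
\end{lemma}

\begin{proof}
By $\bullet_1$ we may take $F=\ol\Q(c)$. The boundary map at the place $c=0$ sends $\{c\}\cdot L$ to $\pm L\neq0$ in $\CH^1(E)$.
\end{proof}

Let $P\to E_k$ be the $\PP^3$-bundle of lines in $\V=L\oplus L\oplus L^{-1}\oplus L^{-1}$. Its homogeneous coordinates are sections $a_0,a_1$ of $\OO(1)\otimes L$ and $b_0,b_1$ of $\OO(1)\otimes L^{-1}$. The sections
\[
q_1=a_0b_0-a_1b_1,\qquad q_2=a_0b_0-c\,a_1b_1
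\]
of $\OO(2)$ define irreducible quadric bundles $Q_1,Q_2\subset P$. Put
\[
U=P\bs(Q_1\cup Q_2),\qquad x=a_0/a_1,\qquad h=q_2/q_1.
\]

\begin{thm}\label{MT3}
The form $\xi=d\log x\wedge d\log h$ belongs to $\Gamma H^2(U,\Q(2))$, and it is not in the image of $\cl_{2,2}:\CH^2(U,2)\to\Gamma H^2(U,\Q(2))$. For every $m\geq2$, the map $\cl_{m,m}$ is not surjective on $U\times(\A^1\bs\{0\})^{m-2}$.
\end{thm}

\begin{proof}
Let $A_i=\{a_i=0\}$ and $\zeta=c_1(\OO(1))$. In $\CH^1(P)$ we have
\begin{equation}\label{classes}
[A_i]=\zeta+L,\qquad[Q_i]=2\zeta.
\end{equation}
Inside $U$, the divisors $A_0$ and $A_1$ are smooth and disjoint. The function $h$ is a unit on $U$, equal to $c$ on $A_0$ and to $1$ on $A_1$.

Put $U'=U\bs(A_0\cup A_1)$. The class $\{x\}\cup\{h\}\in H^2_\DD(U',\Q(2))$ has residue $\pm\{c\}$ along $A_0$ and residue zero along $A_1$. Since $L$ is homologically trivial, \eqref{classes} shows that $A_0$ has class zero in $H^2(U)$. Hence there is $\tau\in H^1(U',\C)$ with residue $1$ along $A_0$ and residue $0$ along $A_1$. Adding a suitable complex multiple of $\tau$ to $\{x\}\cup\{h\}$ removes its residue and does not change its image in $\Gamma H^2(U',\Q(2))$. By $\bullet_4$, the resulting class extends to
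\begin{equation}\label{lift}
\wt\xi\in H^2_\DD(U,\Q(2)).
\end{equation}
The image of $\wt\xi$ in $\Gamma H^2(U,\Q(2))$ is the form $\xi$.

Suppose $\xi=\cl_{2,2}(\alpha)$, and put $\gamma=\{x,h\}-\alpha\in K_2(k(P))$. Then $d\log\gamma=0$. The tame symbol of $\gamma$ is $c^{-1}$ along $A_0$, and it is trivial along every other prime divisor meeting $U$. By \eqref{const}, its tame symbols along $Q_1,Q_2$ are constants $c_1,c_2$, and
\[
-\{c\}\cdot(\zeta+L)+2\{c_1c_2\}\cdot\zeta=0\quad\text{in }\CH^2(P,1)=\CH^2(E_k,1)\oplus\CH^1(E_k,1)\cdot\zeta.
\]
The first component gives $\{c\}\cdot L=0$, contrary to Lemma~\ref{cL}.

For $m>2$, take $\xi\wedge d\log t_1\wedge\dots\wedge d\log t_{m-2}$. If this class were in the image of $\cl_{m,m}$, the boundary maps along the divisors $t_i=0$ would put $\xi$ in the image of $\cl_{2,2}$.
\end{proof}

\subsection{A family of double covers}\label{S64}

We keep the notation of \S\ref{S63}. To obtain a counterexample to Conjecture~\ref{MC} from $\xi$, we need proper fibres. The idea is to take two copies of a curve in $P$, glue them along their intersections with $Q_1\cup Q_2$, and smooth the nodes. The class $\xi$ then appears as a residue along the degenerate fibre.

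Fix a vector $u$ in the fibre of $\V(3o)$ at $o$, at which $a_0a_1q_1q_2\neq0$. Let $S_0\simeq\A^8_k$ be the space of global sections of $\V(3o)$ with value $u$ at $o$, and put $F=k(S_0)$. Pull back $a_i,b_i,q_i,x,h$ by the tautological section on $E\times S_0$, keeping their names. The $q_i$ become sections of $\OO(6o)$ that vanish nowhere on $\{o\}\times S_0$. So $\psi=q_1q_2$ is a function whose only pole is along $\{o\}\times S_0$, of order $12$. The tautological section defines a morphism
\[
\sigma:(E\times S_0)\bs\{\psi=0\}\to U,
\]
which contracts $\{o\}\times S_0$ to a point.

Let $\lambda$ be a new variable, and let $C$ be the smooth projective curve over $F(\lambda)$ obtained as the double cover
\begin{equation}\label{cover}
\lambda\,(f+f^{-1})=\psi
\end{equation}
of $E$. It is branched at the $24$ points where $\psi=\pm2\lambda$, so it is geometrically connected of genus $13$. Spread it out to a smooth projective family $\rho:\X\to\Ss$ over an open subset of $S_0\times\A^1$.

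\begin{thm}\label{MT4}
The form $\Xi=d\log x\wedge d\log h\wedge d\log f$ belongs to $\Gamma H^3(\X_\eta,\Q(3))$, and it is not in the image of $\cl^\eta_{3,3}$.
\end{thm}

We first check that the obstruction of Theorem~\ref{MT3} survives on the open curve $E'=E_F\bs(\{o\}\cup\{\psi=0\})$.

\begin{lemma}\label{opencurve}
No $\alpha_0\in\CH^2(E',2)$ satisfies $d\log\alpha_0=d\log x\wedge d\log h$ in $\Omega^2_{F(E)/k}$.
\end{lemma}

\begin{proof}
The bundle $\V(2o)$ is globally generated. Hence evaluation makes $(E\bs\{o\})\times S_0$ an affine space bundle over the total space of $\V(3o)|_{E\bs\{o\}}$. It follows that the zero schemes of $a_0,a_1,q_1,q_2$ on $E\times S_0$ are integral and distinct. They define four closed points of $E_F$, of classes $L+3[o]$, $L+3[o]$, $6[o]$ and $6[o]$.

Suppose $\alpha_0$ exists, and apply \eqref{const} to $\gamma=\{x,h\}-\alpha_0$ on $E\times S_0$. On $E'$, the only non-trivial tame symbol of $\gamma$ is $c^{-1}$, at the point $a_0=0$. The three closed points of $E_F\bs E'$ have classes that are multiples of $[o]$, and the tame symbols there are constant. Restricting the relation \eqref{const} to $E_F$, we find
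\[
\{c\}\cdot L=\{c'\}\cdot[o]\quad\text{in }\CH^2(E_F,1),\qquad c'\in k^\times\otimes\Q.
\]
Pushing forward to $\Spec F$ gives $\{c'\}=0$, because $\deg L=0$. This contradicts Lemma~\ref{cL}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT4}]
Let $G,G'\subset\X$ be the reduced preimages of $\{\psi=0\}$ and $\{o\}\times S_0$. They are disjoint, and after shrinking $\Ss$ they are smooth divisors. By \eqref{cover}, $f$ is a unit on $\X\bs G'$, and $f^2=-1$ on $G$. We also write $\sigma$ for the induced map $\X\bs G\to U$. With $\wt\xi$ as in \eqref{lift}, consider
\[
\sigma^*\wt\xi\cup\{f\}\in H^3_\DD\big(\X\bs(G\cup G'),\Q(3)\big).
\]
Its residue along $G$ is a product with $\{f|_G\}$, which is zero because $f|_G$ is a root of unity. Its residue along a component of $G'$ is a multiple of the restriction of $\sigma^*\wt\xi$. This is also zero, because $\sigma$ contracts $G'$ and $H^2_\DD(\Spec\C,\Q(2))=0$. The class therefore extends to $\X$, and its image in $\Gamma H^3(\X,\Q(3))$ is $\Xi$.

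Suppose $\Xi=\cl^\eta_{3,3}(\alpha)$ with $\alpha\in\CH^3(C,3)$. Consider the smooth $F$-surface
\[
M=E'\times_F\Spec F\big[f,(1+f^2)^{-1}\big],
\]
mapping to $\A^1_F$ by $\lambda=f\psi/(1+f^2)$. Its generic fibre is an open subset of $C$. Since $\psi$ is a unit on $E'$, its fibre over $\lambda=0$ is the divisor $\{f=0\}\simeq E'$. The localization sequence over the local ring of $\A^1_F$ at $0$ sends $\alpha$ to an element $\alpha_0\in\CH^2(E',2)$. By $\bullet_3$, the form $d\log\alpha_0$ is, up to sign, the residue of $\Xi$ along $f=0$. That residue is $\pm d\log x\wedge d\log h$, contrary to Lemma~\ref{opencurve}.
\end{proof}

\subsection{The full picture}

\begin{thm}\label{MT5}
Let $k\subseteq\C$ be algebraically closed, with $k\neq\ol\Q$. Then Conjecture~\ref{MC} is false for every pair $(r,m)$ with $r>m\geq1$ or $r=m\geq3$.
\end{thm}

\begin{proof}
Theorems~\ref{MT2} and~\ref{MT4} cover $(2,1)$ and $(3,3)$. It suffices to show that a counterexample $\X\to\Ss$ for $(r,m)$ yields counterexamples for $(r+1,m)$ and $(r+1,m+1)$.

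For the first, take $\X\times\PP^1\to\Ss$. By the projective bundle formula, its map $\cl^\eta_{r+1,m}$ has the map $\cl^\eta_{r,m}$ of $\X$ as a direct summand.

For the second, take $\X\times\A^1\to\Ss\times\A^1$, with coordinate $t$ on $\A^1$. Let $\xi$ be a Hodge class on $\X_\eta$ outside the image of $\cl^\eta_{r,m}$. Then $\xi\cup d\log t$ is a Hodge class on the new generic fibre. If it were the class of some $\alpha$, the boundary of $\alpha$ at $t=0$ would be an element of $\CH^r(\X_\eta,m)$ with class $\pm\xi$.
\end{proof}

It remains to explain why $(2,2)$ is missing from this list, in spite of Theorem~\ref{MT3}. The reason is that constant tame symbols can be corrected when the fibres are proper. See \cite{Ch} for a related comparison of a variety with its generic point.

\begin{prop}\label{twotwo}
Let $k=\C$, and let $\rho:\X\to\Ss$ be as in Conjecture~\ref{MC}, with $\X$ connected. If $\cl_{2,2}$ is surjective for the field $\C(\X)$, then $\cl^\eta_{2,2}$ is surjective.
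\end{prop}

\begin{proof}
By Stein factorization we may assume that the fibres are connected. Extend $\rho$ to a morphism $\ol\rho:\ol\X\to\ol\Ss$ of smooth projective varieties. After shrinking $\Ss$, a given Hodge class $\xi$ lies in $\Gamma H^2(\X,\Q(2))$. By hypothesis $\xi=d\log\beta$ with $\beta\in K_2(\C(\X))$. As $\xi$ is regular on $\X$, the tame symbols of $\beta$ on $\X$ are constants. They form an element $t=\sum c_i\otimes D_i$ of $\C^\times\otimes\Div(\X)_\Q$.

Lift $\xi$ to $H^2_\DD(\X,\Q(2))$. On $\X\bs\bigcup D_i$, this lift differs from the Deligne-Beilinson class of $\beta$ by an element of $H^1(\X\bs\bigcup D_i,\C/\Q(2))$ whose residues are, up to a common sign, the $c_i$. So $t$ maps to zero in $\C^\times\otimes H^2(\X,\Q)$. The kernel of $H^2(\ol\X)\to H^2(\X)$ is spanned by boundary divisors. Hence $t$ is the restriction of some $\ol t\in\C^\times\otimes\Div^0(\ol\X)$, where $\Div^0$ denotes the homologically trivial $\Q$-divisors.

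Let $i:X_s\hookrightarrow\ol\X$ be a fibre of $\rho$. By \eqref{pic} and Poincar\'e reducibility, there is a homomorphism $\Lambda:\Pic^0(X_s)\to\Pic^0(\ol\X)$, in the isogeny category, such that $1-\Lambda i^*$ has image in $\ol\rho^*\Pic^0(\ol\Ss)$. It is induced by a correspondence: if $\dim X_s>0$, factor it through the Jacobian of a complete intersection curve in $X_s$. In $\CH^2(\ol\X,1)$ we therefore have
\[
\ol t=\Lambda_*i^*\ol t+\ol\rho^*t',\qquad t'\in\C^\times\otimes\Div^0(\ol\Ss).
\]
Here $i^*\ol t=0$, because $t$ is a tame symbol and so vanishes in $\CH^2(\X,1)$. Thus $\ol t-\ol\rho^*t'$ is the tame symbol on $\ol\X$ of some $\gamma\in K_2(\C(\X))$.

The form $d\log\gamma$ has no residues, so it is holomorphic on $\ol\X$. Its class then has weight $2$ and is a Hodge class of type $(2,2)$, which forces $d\log\gamma=0$. Over the complement of the support of $t'$ in $\Ss$, the element $\beta-\gamma$ has trivial tame symbols. It therefore comes from $\CH^2(\X_\eta,2)$, and its class is $\xi$.
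\end{proof}

\begin{cor}\label{final}
Assume the absolute conjecture. Then Conjecture~\ref{MC} holds over $\C$ for the pair $(r,m)$ if and only if $m=0$, or $r<m$, or $r=m\leq2$.
\end{cor}

\begin{proof}
Theorem~\ref{MT5} excludes all other pairs. For $m=0$, the Hodge conjecture gives surjectivity on every smooth variety \cite[\S1]{dJL}. For $r<m$, the target is zero, since $H^{2r-m}$ has weights at most $4r-2m<2r$. The case $(1,1)$ follows from $\bullet_4$, and the case $(2,2)$ is Proposition~\ref{twotwo}.
\end{proof}

\end{document}
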